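# Optimality and uniqueness of the symmetrized Kullback-Leibler embedding of exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teoh *et al.* embedded every $N$-parameter exponential family isometrically in a Minkowski space with $N$ space-like and $N$ time-like directions, using the symmetrized Kullback-Leibler divergence (the isKL embedding). We compare this construction with all smooth embeddings that preserve the Fisher metric, in every signature. For a generic family and $N\ge3$, none uses fewer than $2N$ dimensions, even locally. For $N\ge4$, the only one that uses exactly $2N$ is isKL, up to a rigid motion. The number of time-like directions is also a threshold: with $N-1$ or fewer, at least $N^2/6$ dimensions are needed, and quadratic growth is the true order. The results apply to almost every sufficiently large finite-state model and logistic or Poisson regression, and to an explicit ideal gas of clusters.

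## I. Context

The predictions of a probabilistic model form a manifold, on which the Fisher information metric measures how well nearby models can be distinguished. To draw this manifold one places it in a flat space, preferably of low dimension. Intensive embeddings do so by allowing time-like directions [1–3].

Consider an exponential family in its natural parameters,

$$P_\theta(x)=P_{\rm ref}(x)\exp\Big(\sum_{i=1}^N\theta_i\Phi_i(x)-A(\theta)\Big).$$

Let $\Theta$ be the interior of its parameter domain. We assume that the Fisher metric $g_{ij}=\partial_i\partial_jA$ is positive definite. Teoh *et al.* [1] observed that the symmetrized Kullback-Leibler divergence

$$D^2_{sKL}(\theta,\theta')=(\theta-\theta')\cdot(\nabla A(\theta)-\nabla A(\theta'))$$

is a squared distance for the quadratic form $(x,y)\mapsto x\cdot y$, of signature $(N,N)$. Their isKL embedding is therefore

$$u^0(\theta)=(\theta,\nabla A(\theta)).\tag{1}$$

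The same gradient graph appears in Hitchin's work on Hessian metrics [4].

Equation (1) gives an upper bound of $2N$ dimensions. Later work has applied it [3,5] and developed related $2N$-dimensional representations of Bregman divergences [6]. Particular families are known to need fewer dimensions [7]. We know of no earlier result that decides whether a different construction could do better in general, or whether so many time-like directions are needed.

The classical theory does not answer these questions. The Janet–Cartan theorem embeds any analytic metric locally in Euclidean space of dimension $N(N+1)/2$ [8]. For a general metric, a count of Taylor coefficients shows that this many dimensions are needed. That count says nothing here, because $g$ depends on a single function. (Amari and Armstrong [10] use this fact to show that Hessian metrics are exceptional.) The curvature obstructions and rigidity theorems of [9] concern Euclidean targets.

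Here we prove that, for generic families, $2N$ is optimal, that (1) is the only embedding attaining it, and that removing one time-like direction raises the dimension from linear to quadratic in $N$.

The proof borrows three ideas: the second-order stress test of rigidity theory [11], Kähler differentials of differential fields [12], and dimension counts for linear differential operators, as used by Gromov [13]. Its main step controls null directions that the second fundamental form does not detect. Such directions exist only in indefinite signature.

## II. The cost of giving up time-like directions

Let $\mathbb R^{p,q}$ have $p$ space-like and $q$ time-like directions. Write

$$n=p+q,\qquad s=N(N+1)/2.$$

Subscripts on $u$ and $A$ denote derivatives, and repeated indices are summed. An *isometric embedding* of a connected open set $U\subset\Theta$ is a $C^\infty$ map $u:U\to\mathbb R^{p,q}$ with

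$$\langle u_i,u_j\rangle=A_{ij}.\tag{2}$$

We do not require injectivity. Equation (2) forces $p\ge N$.

The *osculating space* $O$ at a point is the span of the $u_i$ and $u_{ij}$. Let $r$ be the maximum over $U$ of $\dim(O\cap O^\perp)$. A subspace is *null* if the form vanishes identically on it. Null subspaces have dimension at most $q$, so $r\le q$.

**Theorem.** *For each $N$ there is a nonzero rational polynomial $\Delta_N$ in finitely many cumulants $\partial^\gamma A$, $2\le|\gamma|\le k_N$, with the following property. Call a family* generic *if $\Delta_N$ does not vanish identically on $\Theta$. Every isometric embedding $u:U\to\mathbb R^{p,q}$ of a generic family satisfies:*

*(a) $p+q\ge\min\{2N,\,N(N+1)/2\}$.*

*(b) If $N\ge4$ and $p+q=2N$, then $p=q=N$ and $u$ is the isKL embedding followed by a rigid motion.*

*(c) If $q<N$, then*

$$p+q\ \ge\ \max\Big\{\frac{N^2}{6},\ \frac{(N-r)(N-r+1)}2\Big\}.$$

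Part (a) is attained for every $N$: by isKL when $N\ge3$, and locally by Janet–Cartan when $N\le3$. At $N=3$ both constructions use six dimensions, so (b) needs $N\ge4$. Janet–Cartan also shows that (c) has the right order. When $r=0$, part (c) says that up to $N-1$ time-like directions save nothing over a Euclidean target.

Teoh *et al.* suggested, from a comparison with Rényi divergences, that $D^2_{sKL}$ is singled out by its embedding dimension. The theorem makes this precise among all smooth divergences.

**Corollary.** *On a generic family with $N\ge4$, let $\mathcal D(\theta,\theta')$ be smooth, with $\mathcal D(\theta,\theta+\epsilon)=g_{ij}\epsilon_i\epsilon_j+O(|\epsilon|^3)$. If $\mathcal D$ is the squared distance of a map into $\mathbb R^{p,q}$ with $p+q\le2N$, then $\mathcal D=D^2_{sKL}$.*

*Proof.* Translate one image point to the origin, restrict to the span of the image, and divide by the radical of the form on that span. Distances are unchanged. A point is now determined linearly by its inner products with finitely many fixed image points, and these are smooth by polarization. The resulting map is smooth and satisfies (2), so (a) and (b) apply. ∎

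We first work algebraically. Let $K$ be an ordered field with commuting derivations $\partial_1,\dots,\partial_N$. Suppose that $A\in K$ has positive definite Hessian and that all the $\partial^\gamma A$ are algebraically independent over $\mathbb Q$. Let $u\in K^{p,q}$ solve (2), and put $r=\dim_K(O\cap O^\perp)$. Appendix C transfers the conclusions to smooth maps and produces $\Delta_N$.

**From now on we assume $n<s$.** Otherwise (a) and (c) are trivial, and the hypothesis of (b) already implies $n<s$.

## III. Variations and stresses

Let $D=K[\partial_1,\dots,\partial_N]$ be the ring of linear differential operators, written with coefficients on the left. Let $D_{\le e}$ be the operators of order at most $e$. The *symbol* of an operator is its top-order part, regarded as a polynomial. When discussing varieties we extend scalars and derivations to the algebraic closure $\bar K$.

Differentiating (2) gives $\langle u_{ij},u_k\rangle=\frac12A_{ijk}$. Put

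$$\Gamma^k_{ij}=\tfrac12g^{kl}A_{ijl},\qquad \nabla_{ij}=\partial_i\partial_j-\Gamma^k_{ij}\partial_k,\qquad h_{ij}=\nabla_{ij}u .$$

The vectors $h_{ij}$ are orthogonal to every $u_k$. Let $t=\dim O$. The symmetric arrays $\langle h_{ij},\nu\rangle$, for $\nu\in K^n$, form a space $H$ of dimension $t-N$. Define

$$(Ez)_{ij}=\partial_iz_j+\partial_jz_i-2\Gamma^k_{ij}z_k .$$

A variation $V$ of $u$ changes the left side of (2) by

$$(\Lambda V)_{ij}=\langle u_i,\partial_jV\rangle+\langle u_j,\partial_iV\rangle=(EX)_{ij}-2\langle h_{ij},V\rangle,\qquad X_i=\langle u_i,V\rangle.\tag{3}$$

A *stress* is a symmetric array $C^{ij}\in D$ such that $C^{ij}(\Lambda V)_{ij}=0$ identically in $V$. By (3), this means that $C$ annihilates $Ez$ for every $z$, and annihilates every multiple of an array in $H$. These are $t$ operator equations in $s$ unknown operators.

Consequently, the stresses of order at most $m$ form a $K$-space of dimension at least

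$$s\binom{N+m}{N}-t\binom{N+m+1}{N}.$$

Their symbols span a $K$-space of the same dimension. If the symbols of all stresses have rank $\rho$ over $K(\xi)$, projection onto suitable $\rho$ components is injective on their span. That dimension is then at most $\rho\binom{N+m}N$. Letting $m\to\infty$ gives $\rho\ge s-t$. Thus:

**(S)** *For $\xi$ in a dense open subset of $\bar K^N$, the stress symbols $c^{ij}(\xi)$ span at least $s-t$ dimensions. They all annihilate $H$.*

The next lemma constructs a variation of the embedding that follows a variation of $A$.

**Lemma 1.** *There are $a\in D\setminus\{0\}$ and $P\in D^n$ such that:*

1. *$(\Lambda P)_{ij}=\partial_i\partial_j\,a$ as operators.*
2. *For $\nu\in O^\perp$, the array $\langle\nu,\nabla_{ij}P\rangle$ lies in $H\otimes D$.*
3. *For every stress, $C^{ij}\langle\partial_iPf,\partial_jPf'\rangle=0$, where $f,f'$ are differential indeterminates.*

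*Proof.* Let $\delta:K\to\Omega$ be the universal derivation over $\mathbb Q$. The space $\Omega$ is a left $D$-module, and $\delta$ commutes with the $\partial_i$ [12]. Let $M$ be the submodule generated by $\delta A$ and the components of $\delta u$. Algebraic independence makes the $\partial^\gamma\delta A$ linearly independent, so $\delta A$ is not a torsion element.

The ring $D$ is a left and right Noetherian domain. It therefore has a skew field of fractions $\mathcal S$, and the kernel of $M\to\mathcal S\otimes_DM$ is the torsion submodule [14]. Choose a left $D$-linear map $M\to\mathcal S$ sending $\delta A$ to $1$. Multiplying on the right by a common denominator gives a left $D$-linear map $\pi:M\to D$. Set $a=\pi\delta A\ne0$ and $P=\pi\delta u$. Applying $\pi\delta$ to (2) proves item 1.

If a symmetric array $c^{ij}$ over $K$ annihilates $H$, then $c^{ij}(u_{ij}-\Gamma^k_{ij}u_k)=0$. Apply $\delta$ and pair with $\nu\in O^\perp$. The terms containing $\delta c$ and $\delta\Gamma$ vanish, leaving $c^{ij}\langle\nu,\nabla_{ij}\delta u\rangle=0$. Applying $\pi$ proves item 2.

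For item 3, expand $C^{ij}(\langle u_i,u_j\rangle-A_{ij})$ as $\mathcal F=\sum_\lambda c_\lambda\mathcal F_\lambda$. Here $c_\lambda\in K$, and the $\mathcal F_\lambda$ are the derivatives of (2), regarded as rational polynomials in the variables $\partial^\gamma u$ and $\partial^\gamma A$. Each $\mathcal F_\lambda$ vanishes at our solution.

The gradient of $\mathcal F$ in the $u$-variables vanishes there, because $C$ is a stress. For any derivation $\vartheta$ of $K$ we have $\sum c_\lambda\vartheta(\mathcal F_\lambda)=0$. The values $\vartheta(\partial^\gamma A)$ can be prescribed freely, so the gradient in the $A$-variables vanishes too.

Now expand $\sum c_\lambda\vartheta'\vartheta(\mathcal F_\lambda)=0$ for two derivations. Only the Hessian term remains. It involves only the $u$-variables, since $\mathcal F$ is linear in $A$. Derivations are exactly the $K$-linear functionals on $\Omega$, so this Hessian, evaluated on the differentials $\delta\partial^\gamma u$, vanishes in $M\otimes_KM$. Apply $\pi\otimes\pi$, and identify $D\otimes_KD$ with the bilinear differential expressions in $f,f'$. The result is item 3. ∎

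Write $P=\sum_\gamma P_\gamma\partial^\gamma$ with $P_\gamma\in K^n$, and define

$$Z_e=\operatorname{span}\{P_\gamma:|\gamma|>e\},\qquad d=\min\{e:Z_e\subset O^\perp\},\qquad w(\xi)=\sum_{|\gamma|=d}P_\gamma\xi^\gamma .$$

Thus $d$ is the largest order among the operators $\langle u_i,P\rangle$ and $\langle h_{ij},P\rangle$. The terms of $P$ of higher order are invisible to $\Lambda$.

Put $Y_i=\langle u_i,P\rangle-\frac12\partial_ia$. Lemma 1(1) becomes

$$(EY)_{ij}=2\langle h_{ij},P\rangle+\Gamma^k_{ij}\partial_ka .$$

The symbol of $E$ is $y\mapsto\xi\odot y$, where $(\xi\odot y)_{ij}=\xi_iy_j+\xi_jy_i$. It is injective for $\xi\ne0$. Hence $Y$ has order less than $\max\{\operatorname{ord}a+1,\operatorname{ord}\langle h,P\rangle\}$, and it follows that this maximum equals $d$. Comparing terms of order $d$ gives

$$\langle u_i,w(\xi)\rangle=\tfrac12\alpha(\xi)\xi_i,\qquad 2\langle h,w(\xi)\rangle=\xi\odot y(\xi)-\alpha(\xi)\Gamma(\xi).\tag{4}$$

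Here $\alpha$ and $y$ are the parts of $a$ and $Y$ of order $d-1$, and $\Gamma(\xi)_{ij}=\Gamma^k_{ij}\xi_k$.

If $\alpha\ne0$, the first equation recovers the line through a general $\xi$ from the line through $w(\xi)$ modulo $O^\perp$. If $\alpha=0$, then $y\ne0$, and the second equation recovers it up to two choices, by factoring a quadratic form. In both cases the cone swept out by $w(\xi)$ has dimension $N$ modulo $O^\perp$.

Let $\mathcal V\subset\bar K^n$ be the Zariski closure of the union of the spaces $\bar Kw(\xi)+O^\perp$. Since $w(\xi)\in Z_{d-1}$ and $Z_d\subset O^\perp$,

$$\dim(\mathcal V\cap Z_{d-1})\ge N+\dim Z_d.\tag{5}$$

**Lemma 2.** *For every $\nu\in\mathcal V$, the operators $\chi_{ij}(\nu)=\langle\nu,\nabla_{ij}P\rangle$ span at most $t$ dimensions.*

*Proof.* For $z_j=\langle V,\partial_jV'\rangle$ we have

$$\langle\partial_iV,\partial_jV'\rangle+\langle\partial_jV,\partial_iV'\rangle=(Ez)_{ij}-2\langle V,\nabla_{ij}V'\rangle .$$

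Stresses annihilate $Ez$, so Lemma 1(3) gives

$$C^{ij}\sum_\gamma(\partial^\gamma f)\,\big(\chi_{ij}(P_\gamma)f'\big)=0 .$$

By Lemma 1(2), the terms with $|\gamma|>d$ are sums of multiples of arrays in $H$, and $C$ annihilates them. Among the remaining terms, those with the most derivatives of $f$ give $c^{ij}(\xi)\chi_{ij}(w(\xi))=0$.

The symbols $c(\xi)$ also annihilate $\chi(\nu)$ for $\nu\in O^\perp$. By (S), the rank bound holds on a dense subset of $\mathcal V$. It is a closed condition, so it holds on all of $\mathcal V$. ∎

## IV. Counting time-like coordinates

Set $\varphi_\nu=\langle\nu,P\rangle$ and $F=\{\varphi_\nu:\nu\in\bar K^n\}$. The operator $\varphi_\nu$ has order at most $e$ exactly when $\nu\perp Z_e$. Let $F_e$ be the space of degree-$e$ parts of the elements of $F\cap D_{\le e}$. Then

$$\dim F_{e+1}=\dim Z_e-\dim Z_{e+1}.\tag{6}$$

**Lemma 3.** *Let $\nu\in\mathcal V$, and suppose that $\varphi_\nu$ has order $e\ge d$ and symbol $\sigma$. Put $\rho=\dim Z_e$.*

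1. *If $\rho\le N$, then $n\ge(N-\rho)(N-\rho+1)/2$.*
2. *If $n<N^2/6$, then $\ell\sigma\in F_{e+1}$ for some nonzero linear form $\ell$.*

*Proof.* Let $\mathcal L$ be the span of $F$ and the $\chi_{ij}(\nu)$. Modulo $D_{\le e}$, the space $F$ has dimension $\rho$. Also $\rho\le n-t$, because $Z_e\subset O^\perp$. Lemma 2 therefore gives

$$\dim(\mathcal L\bmod D_{\le e})\le n.\tag{7}$$

Put $\omega_i=\langle\partial_i\nu,P\rangle\in F$ and $z_i=\partial_i\varphi_\nu-2\omega_i$. The Leibniz rule gives

$$\chi_{ij}(\nu)=\tfrac12(Ez)_{ij}+\langle\nabla_{ij}\nu,P\rangle,$$

so every $(Ez)_{ij}$ belongs to $\mathcal L$. For a vector $v$, write $\partial_v=v^i\partial_i$, $z_v=v^iz_i$ and $\omega_v=v^i\omega_i$.

The vectors $v$ with $\omega_v\in D_{\le e}$ form a space of dimension at least $N-\rho$. For two such vectors,

$$\tfrac12v^iv'^j(Ez)_{ij}\equiv\partial_v\partial_{v'}\varphi_\nu\pmod{F+D_{\le e+1}}.$$

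Thus $\mathcal L$ contains operators of order $e+2$ with symbols $(v\cdot\xi)(v'\cdot\xi)\sigma(\xi)$. Counting these and using (7) proves item 1.

For item 2, suppose that $z_v\notin D_{\le e}$ for every $v\ne0$. Appendix A shows that the $z_i$ and $(Ez)_{ij}$ then span at least $N+N^2/6$ dimensions modulo $D_{\le e}$. By (7) they span at most $N+n$, a contradiction. Hence $\partial_v\varphi_\nu\equiv2\omega_v$ modulo $D_{\le e}$ for some $v\ne0$. Take $\ell(\xi)=v\cdot\xi$. ∎

*The second bound in (c).* The space $Z_{d-1}$ is spanned by elements of $\mathcal V$, and has dimension at least $N$. Suppose it is not null, which must be the case if $q<N$. Then

$$e=\max_{\nu\in\mathcal V}\operatorname{ord}\varphi_\nu\ \ge\ d .$$

The space $Z_e$ lies in $O^\perp$ and is orthogonal to $\mathcal V\supset O^\perp$. Hence $Z_e\subset O\cap O^\perp$ and $\dim Z_e\le r$. Lemma 3(1) gives the bound.

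When $r=0$ the same argument would give $n\ge s$. Under our standing assumption $n<s$, we therefore have

$$r=0\quad\Longrightarrow\quad Z_{d-1}\text{ is null}.\tag{8}$$

*The first bound in (c).* Suppose that $n<N^2/6$. We construct a null subspace of dimension at least $N$. Consider the closed cones

$$\mathcal V_e=\mathcal V\cap Z_{d-1}\cap Z_e^\perp .$$

For $e\ge d$, map $\nu\in\mathcal V_e$ to the degree-$e$ part of $\varphi_\nu$. The fiber over zero is $\mathcal V_{e-1}$.

By Lemma 3(2), each nonzero image is an element of $F_{e+1}$ divided by one of its linear factors. A nonzero polynomial has finitely many linear factors up to scale. The image therefore has dimension at most $\dim F_{e+1}$. Every component of a cone contains zero, so the fiber dimension theorem gives

$$\dim\mathcal V_{e-1}\ge\dim\mathcal V_e-\dim F_{e+1}.$$

For large $e$ we have $\mathcal V_e=\mathcal V\cap Z_{d-1}$. By (6), the total loss over all $e\ge d$ is at most $\dim Z_d$, which is exactly the surplus in (5). Hence $\dim\mathcal V_{d-1}\ge N$.

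This cone lies in $Z_{d-1}\cap Z_{d-1}^\perp$, a null subspace defined over $K$. Since $K$ is ordered, a null subspace of $K^{p,q}$ meets $K^p\times\{0\}$ only in zero. Its dimension is thus at most $q$, and $q\ge N$. This proves (c) in the algebraic setting.

## V. Families of embeddings: uniqueness in $2N$ dimensions

Appendix B deduces from (4) that

$$\dim H\ge N\quad(N\ge4),\qquad \dim H\ge2\quad(N=3).\tag{9}$$

*Part (a).* For $N\ge4$, (9) gives $n\ge t\ge2N$. For $N=3$ and $n\le5$, it gives $t=n=5$. Then $r=0$ and $q\le2$, contradicting (c). For $N=2$, the case $n=2$ has $q=0$ and again contradicts (c). The case $N=1$ is trivial.

*Part (b), algebraic step.* Let $N\ge4$ and $n=2N$. By (9), $O^\perp=0$. By (8), $Z_{d-1}$ is null, so its dimension is exactly $N$.

The normal space is nondegenerate of dimension $N$, so it cannot contain $Z_{d-1}$. Hence $\alpha\ne0$ in (4), and $Z_{d-1}$ projects isomorphically onto the tangent space. It follows that

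$$w(\xi)=\tfrac12\alpha(\xi)\big(g^{kl}\xi_ku_l+J\xi\big),\qquad\langle J\xi,J\xi'\rangle=-g^{kl}\xi_k\xi'_l,$$

where $J$ is a linear isomorphism onto the normal space.

Equation (4) now reads $\langle h,J\xi\rangle+\Gamma(\xi)=\xi\odot\beta$, with $\beta=y/\alpha$. Since $\beta\mapsto\xi\odot\beta$ is injective for all $\xi\ne0$, the function $\beta$ is regular away from the origin. It is homogeneous of degree zero, so it does not depend on $\xi$.

Write $\Gamma(v,v')$ for the vector with components $\Gamma^k_{ij}v^iv'^j$, and put

$$\tilde\Gamma(v,v')=\Gamma(v,v')-\beta(v)v'-\beta(v')v .$$

Then $\langle h_{ij},J\xi\rangle=-\tilde\Gamma^k_{ij}\xi_k$, and so

$$G_{ijkl}:=\langle u_{ij},u_{kl}\rangle=g(\Gamma_{ij},\Gamma_{kl})-g(\tilde\Gamma_{ij},\tilde\Gamma_{kl}).$$

The array $G$ is totally symmetric, because it also equals $\frac12A_{ijkl}-\langle u_{ijl},u_k\rangle$. Choose $v\in K^N\setminus\{0\}$ with $\beta(v)=0$. Using the total symmetry of $g(\Gamma(\cdot,\cdot),\cdot)$, we find for every $v'$ that

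$$0=G(v,v,v',v')-G(v,v',v,v')=\beta(v')^2g(v,v).$$

Thus $\beta=0$, and

$$\langle u_{ij},u_{kl}\rangle=0.\tag{10}$$

*Part (b), integration.* Return to a smooth embedding of a generic family. By Appendix C, wherever $\Delta_N\ne0$ equation (10) holds and the matrix $(A_{ijk})_{(ij),k}$ has rank $N$. There the $u_{ij}$ span a null space $Z$. Its dimension is at least $N$, since $\langle u_{ij},u_k\rangle=\frac12A_{ijk}$. Hence $p=q=N$ and $Z=Z^\perp$.

Differentiating (10) gives $\langle u_{ijk},u_{lm}\rangle=-\langle u_{ij},u_{klm}\rangle$. Fix five indices, and let $[ab]$ denote the product in which the indices in positions $a,b$ form the second derivative. Then

$$[12]=-[34]=[51]=-[23]=[45]=-[12].$$

So $u_{ijk}\in Z^\perp=Z$, and $Z$ is locally constant.

Choose linear coordinates $(x,y)$ in which the form is $x\cdot y$ and $Z=\{x=0\}$. Then $x(\theta)$ is affine, and it is invertible because no nonzero tangent vector is null. A rigid motion makes $x=\theta$. Equation (2) becomes $\partial_iy_j+\partial_jy_i=2A_{ij}$. Its solutions are $y=\nabla A+S\theta+b$, with $S$ a constant antisymmetric matrix and $b$ a constant vector. The shear $(x,y)\mapsto(x,y-Sx)$ preserves $x\cdot y$. Thus $u$ is a rigid motion of $u^0$ on each component of $U\cap\{\Delta_N\ne0\}$.

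These components have dense union, and they are locally finite because $\{\Delta_N\neq0\}$ is semianalytic [15]. If the closures of two components meet in $U$, the two corresponding analytic maps share the Taylor series of $u$ at that point, and so coincide. Since $U$ is connected, one rigid motion serves throughout. Together with the appendices, this completes the proof of the theorem. ∎

## VI. Examples

Genericity can be established without computing $\Delta_N$. Let $j:\mathbb R^N\to\mathbb R^m$ be analytic, with image in no affine hyperplane. Its tangent vectors then span $\mathbb R^m$. For $L\ge m$, the map $(c_1,\dots,c_L)\mapsto\sum_aj(c_a)$ is therefore a submersion somewhere. Any nonzero polynomial in this sum is a nonzero analytic function, and vanishes only on a set of measure zero. Put $L_N=\binom{N+k_N}{N}$.

### A. Finite-state models

Take $L\ge L_N$ equally weighted states, with observables $\Phi(x)\in\mathbb R^N$.

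*Known embedding:* the coordinates $2\sqrt{P_\theta(x)}$ use $L$ Euclidean dimensions.

At $\theta=0$, the moments of orders $1$ to $k_N$ are averages of distinct monomials in the $\Phi(x)$. Moments and cumulants are related by a polynomial bijection. The family is therefore generic for almost every choice of observables.

### B. Logistic and Poisson regression

With covariates $c_1,\dots,c_L\in\mathbb R^N$, we have $A(\theta)=\sum_a\psi(c_a\cdot\theta)$, where $\psi(\tau)=\log(1+e^\tau)$ or $\psi(\tau)=e^\tau$.

*Known embedding:* the coordinates $\int^{c_a\cdot\theta}\sqrt{\psi''}$ use $L$ Euclidean dimensions. In the Poisson case their squared distance is eight times the Bhattacharyya divergence. So on a given family, finiteness of the dimension need not single out $D^2_{sKL}$, whereas minimality generically does.

Fix $\theta\ne0$ and take $j(c)=\big(\psi^{(|\gamma|)}(c\cdot\theta)\,c^\gamma\big)_{2\le|\gamma|\le k_N}$. The functions $1$ and $\tau^l\psi^{(l)}(\tau)$, $l\ge2$, are linearly independent. This is clear for the exponential. In the logistic case, $\psi^{(l)}$ has a pole of order exactly $l$ at $i\pi$. Restricting to rays with $c\cdot\theta\ne0$ shows that $j$ satisfies no affine relation. Almost every design with $L\ge L_N$ is therefore generic.

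### C. An ideal gas of clusters

Let clusters of composition $m\in\mathbb N^N$ have independent Poisson counts with means $\lambda_me^{m\cdot\theta}$. Up to a constant, $A(\theta)=\sum_m\lambda_me^{m\cdot\theta}$. Choose distinct primes $\pi_m\ge|m|^4$ and set $\lambda_m=e^{-\sqrt{\pi_m}}$. The series converges everywhere, and the $\lambda_m$ are algebraically independent by the Lindemann–Weierstrass theorem.

Now $\Delta_N$ is a power series in the $e^{\theta_i}$ whose coefficients are rational polynomials in the $\lambda_m$. If it vanished identically, it would vanish for all finitely supported real weights. Such weights realize arbitrary derivatives up to order $k_N$ at $\theta=0$, so $\Delta_N$ would be the zero polynomial. This family is thus generic for every $N$.

## VII. Non-generic families

Some genericity hypothesis is necessary. Gaussian location families are flat. The die with $N+1$ faces lies on a sphere in $\mathbb R^{N+1}$, and the $N$-parameter Dirichlet family is a hypersurface in $\mathbb R^{N,1}$ [7]. The theorem shows that, for $N\ge3$, every such saving over $2N$ requires the log partition function to satisfy one fixed algebraic differential equation, $\Delta_N=0$.

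## VIII. Summary

For generic exponential families with $N\ge4$, the isKL embedding is the unique smallest isometric embedding in flat space. The Fisher metric and minimality of dimension together determine the symmetrized Kullback-Leibler divergence. The least local embedding dimension is $2N$ when $N$ time-like directions are allowed. With fewer, it lies between $N^2/6$ and $N(N+1)/2$.

Two points remain open. We have not shown that $N(N+1)/2$ dimensions are needed when $0<q<N$ and the osculating space is degenerate. We also give no formula for $\Delta_N$ and no bound on its order $k_N$.

## Appendix A: Counting symmetrized derivatives

Suppose that $z_v\notin D_{\le e}$ for all $v\ne0$. We show that the span $\mathcal M$ of the $z_i$ and $(Ez)_{ij}$ has dimension at least $N+N^2/6$ modulo $D_{\le e}$. The space $\mathcal M$ contains $\partial_vz_{v'}+\partial_{v'}z_v$ for all $v,v'$, since this differs from $v^iv'^j(Ez)_{ij}$ by a combination of the $z_k$.

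Order exponents in $\mathbb Z^N$ by total degree and then lexicographically. Leading exponents add under composition of operators, and leading coefficients multiply. The leading exponents of $\partial_v$ and of $z_v$ define two complete flags in the space of vectors $v$.

Choose a basis $v_1,\dots,v_N$ adapted to both flags. Then the $\partial_{v_i}$ have distinct unit vectors $\varepsilon_i$ as leading exponents, and we scale their leading coefficients to $1$. The $z_{v_i}$ have distinct leading exponents $b_i$, of degree greater than $e$, with coefficients $\kappa_i\neq0$.

Index the basis so that $b_i-\varepsilon_i$ is nonincreasing. Write $i\sim j$ when $b_i-\varepsilon_i=b_j-\varepsilon_j$, and let $T$ be the sum of the squared sizes of the equivalence classes.

For $i\le j$, the operator $\partial_{v_i}z_{v_j}+\partial_{v_j}z_{v_i}$ has leading exponent $b_i+\varepsilon_j$, unless $i\sim j$ and $\kappa_i=-\kappa_j$. These exceptional pairs form a bipartite graph within each class, so there are at most $T/4$ of them. Define

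$$S_i=\{b_i\}\cup\{b_i+\varepsilon_j:\ j\ge i,\ (i,j)\text{ not exceptional}\}.$$

All these exponents are leading exponents of elements of $\mathcal M$, and

$$I:=\sum_i|S_i|\ \ge\ N+\frac{N(N+1)}2-\frac T4 .$$

For $i<i'$, the sets $S_i$ and $S_{i'}$ share at most one element. Indeed, the nonzero vector $b_i-b_{i'}$ is a difference of two members of $\{0,\varepsilon_1,\dots,\varepsilon_N\}$ in at most one way. If $i\sim i'$ they share none. A common element would require $\varepsilon_i+\varepsilon_j=\varepsilon_{i'}+\varepsilon_{j'}$ with $j'\ge i'>i$, which is impossible.

For each element of $\bigcup S_i$, let $\mu$ be the number of sets containing it. Then $\sum\mu=I$ and $\sum\mu(\mu-1)\le N^2-T$. Every integer satisfies $(\mu-2)(\mu-3)\ge0$, that is, $6\ge4\mu-\mu(\mu-1)$. Summing gives

$$6\,\Big|\bigcup S_i\Big|\ \ge\ 4I-N^2+T\ \ge\ N^2+6N .$$

Operators with distinct leading exponents of degree greater than $e$ are independent modulo $D_{\le e}$. This proves the claim.

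## Appendix B: Third cumulants and the bound (9)

Let $N\ge3$ and $W=\bar K^N$. For $\xi\ne0$, a quadratic form lies in $\xi\odot W$ exactly when it vanishes on $\ker\xi$. We first show that

$$\Gamma(\xi)\notin\xi\odot W\quad\text{for every }\xi\ne0.\tag{B1}$$

For fixed $g$ and $\xi$, the map from symmetric cubic arrays $A_{ijk}$ to quadratic forms $\Gamma(\xi)$ is onto. Failure at $\xi$ thus imposes $N(N-1)/2$ independent conditions, while the line through $\xi$ has only $N-1$ parameters. So (B1) fails only on a proper subvariety defined over $\mathbb Q(g_{ij})$. Algebraic independence excludes this.

If $\alpha=0$ in (4), then $H$ contains the $N$-dimensional cone of forms $\xi\odot y(\xi)$, and (9) holds. Suppose instead that $\alpha\ne0$ and $\dim H\le N-1$. Then $\Gamma(\xi)\in H+\xi\odot W$ for general $\xi$.

Let $B\subset\mathbb P^{N-1}$ be the closed set of linear factors of nonzero members of $H$. A quadratic form has at most two linear factors, so $\dim B\le\dim H-1\le N-2$. Away from $B$, the sum $H+\xi\odot W$ is direct and contains $\Gamma(\xi)$. The $H$-component $Q(\xi)$ of $\Gamma(\xi)$ is regular there, and homogeneous of degree one.

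If $\dim B<N-2$, then $Q$ has no polar hypersurface and is linear. Since $\dim H<N$, it vanishes at some $\xi_0\ne0$. The relation $\Gamma(\xi)-Q(\xi)\in\xi\odot W$ is closed on $\xi\ne0$, so it holds at $\xi_0$. This contradicts (B1).

Therefore $\dim B=N-2$. This forces $\dim H=N-1$, with every member of $H$ reducible, and proves (9) for $N=3$.

Now let $N\ge4$. Bertini's theorem states that a linear system whose general member is reducible has a fixed component or is composed with a pencil [16]. In the second case $B$ lies in a line, contrary to $\dim B\ge2$. Hence $H\subset\ell\odot W$ for some $\ell\ne0$.

It follows that $\Gamma(\xi)$ vanishes on $\ker\xi\cap\ker\ell$ for general $\xi$, and so for every $\xi$ not proportional to $\ell$. Given $v\in\ker\ell$, choose such a $\xi$ with $\xi(v)=0$. Both $\Gamma(\xi)$ and $\Gamma(\xi+\ell)$ vanish at $v$, so $\Gamma(\ell)$ does too. This contradicts (B1) at $\ell$, and proves (9).

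## Appendix C: From differential fields to smooth embeddings

Let $R$ be an ordered field, and suppose that formal power series $A,u$ over $R$ solve (2). Assume that $g(0)$ is positive definite and that the Taylor coefficients of $A$ are algebraically independent over $\mathbb Q$. Order the fraction field $K$ of $R[[\theta]]$ by the sign of the coefficient of the lowest monomial. Then $g$ is positive definite over $K$, and evaluation at zero shows that the $\partial^\gamma A$ are algebraically independent. The algebraic conclusions of Secs. III–V thus apply.

Fix $p,q$ with $p+q<s$. Add to the language of ordered fields a constant for each Taylor coefficient of $A$ and $u$. Consider the following axioms:

1. The ordered field axioms, positive definiteness of $g(0)$, and every coefficient of (2).
2. For each nonzero rational polynomial, the statement that it does not vanish on the coefficients of $A$.
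3. The conditions describing one way for the theorem to fail.

The third group is chosen as follows.

- For (a), take a signature that violates the bound. No further axiom is needed.
- For (b), take $N\ge4$ and $n=2N$, and require (10) to fail at zero.
- For (c), fix $t\le n$ and $r\le q<N$ violating the bound. Require all $(t+1)$-minors of the vectors $u_i,u_{ij}$ to vanish as series, and their Gram matrix at zero to have rank at least $t-r$. These conditions give $\dim_K(O\cap O^\perp)\le r$.

In each case the axioms have no model. By the compactness theorem of first-order logic, some finite subset has no model. Multiply the polynomials from group 2 that occur in these subsets, over the finitely many cases. Multiply also by an $N\times N$ minor of $(A_{ijk})_{(ij),k}$ that is not the zero polynomial.

Coefficients of $A$ of order zero and one do not enter (2). We may therefore give them rational values for which the product remains nonzero. The resulting polynomial is $\Delta_N$.

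The Taylor coefficients of a smooth embedding at any point satisfy group 1. At a point where $\Delta_N\ne0$, they also satisfy the selected axioms of group 2, after adding an affine function to $A$. Hence none of the cases in group 3 can occur there.

For a generic family these points form a dense open set, since $A$ is analytic and $\Theta$ is connected. This gives (a), and gives (10) on that set. For (c), choose such a point at which $\dim O$ is locally constant, and let $t$ be its value.
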